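\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\renewcommand{\SS}{\mathcal S}
\newcommand{\YY}{\mathcal Y}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\ga}{\gamma}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\com}{\overline{\operatorname{com}}}
\DeclareMathOperator{\ch}{ch}
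\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\DMF}{DMF}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\title{Homogeneity of algebraic cycles associated with Koszul matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polishchuk showed that the functor defined by a Koszul matrix factorization induces, after a twist by Todd classes, a map from Hochschild homology to a single cohomology group. His proof needs an extra hypothesis on the quasihomogeneous isolated singularity $W$, which he conjectured to be superfluous. We prove that homogeneity holds already in Chow groups, and in all higher Chow groups, for every nonzero quasihomogeneous polynomial over every field, with no condition on its singularities. For an isolated singularity over $\C$ the twisted functor becomes a morphism of Chow motives. This proves the conjecture and gives a motivic form of the dimension property for the algebraic FJRW theory of every pair $(W,G)$. The motivic statement is strictly finer than the cohomological one: for a plane quartic, a four-point correlator that vanishes in cohomology turns out to be the Gross--Schoen cycle.
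\end{abstract}

2020 \textit{Mathematics Subject Classification.} Primary 14N35; Secondary 14C15, 14F08, 19E15.

\section{Introduction}

\subsection{Dimension property in Chow motives}

Let $W\in\C[x_1,\ldots,x_n]$ be quasihomogeneous of degree $d$ for weights $\deg(x_j)=d_j>0$, with an isolated singularity. Let $G$ be a finite group of diagonal symmetries of $W$ containing the exponential grading element $J$. Polishchuk and Vaintrob \cite{PV-CohFT} attached to $(W,G)$ an algebraic counterpart of the cohomological field theory of Fan, Jarvis and Ruan \cite{FJR}.

Fix $\ga_1,\ldots,\ga_r\in G$. Write $W_{\ga_j}$ for the restriction of $W$ to the fixed subspace of $\ga_j$, and $n_j$ for the dimension of that subspace. Let $\SS$ be the moduli stack of rigidified spin curves of genus $g$ and type $(\ga_1,\ldots,\ga_r)$, with universal curve $\pi$ and universal line bundles $\LL_1,\ldots,\LL_n$. Set
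$$\mathcal R=R\pi_*(\LL_1\oplus\ldots\oplus\LL_n),\qquad D_g=-\rk\mathcal R.$$
The theory is built from a functor $\Phi_g$ that takes graded matrix factorizations of $W_{\ga_1}\oplus\ldots\oplus W_{\ga_r}$ to $D^b(\SS)$. Passing to Hochschild homology and multiplying by $\Td(\mathcal R)^{-1}$, one gets a map
$$\phi_g:H(W_{\ga_1})^G\ot\ldots\ot H(W_{\ga_r})^G\to H^*(\SS,\C),$$
where $H(W)=\Omega^n_{\A^n}/dW\wedge\Omega^{n-1}_{\A^n}$. The \emph{dimension property}, conjectured in \cite[Sec.\ 5.6]{PV-CohFT}, is the inclusion
\begin{equation}\label{dim-eq}
\im(\phi_g)\subset H^{2D_g+n_1+\ldots+n_r}(\SS,\C).
\end{equation}
It was checked in \cite{PV-CohFT}, by a computation in Chow groups, for insertions that are Chern characters of Koszul factorizations. This covers invertible polynomials with the maximal symmetry group \cite[Prop.\ 2.9]{HPSV}. Polishchuk \cite[Thm.\ 1.1.1]{P} proved \eqref{dim-eq} whenever the homogeneous polynomial
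\begin{equation}\label{Wtilde-eq}
\wt W(y_1,\ldots,y_n)=W(y_1^{d_1},\ldots,y_n^{d_n})
\end{equation}
also has an isolated singularity. Theories that are homogeneous by construction, and do not use Hochschild homology, were given by Kiem and Li \cite{KL} and by Chang, Kiem and Li \cite{CKL}. See also the work of Favero and Kim \cite{FK}.

We will show that $\Phi_g$ is homogeneous for all $(W,G)$, and that this is so modulo rational equivalence. Let $\YY$ be the hypersurface $W=0$ in the weighted projective stack, and let
$$\hh(W)=h_{\prim}(\YY)(-1)$$
be the Tate twist of its primitive Chow motive. For $n=0$ we take the unit motive. A family $E$ of graded matrix factorizations of $W$, parametrized by a smooth projective variety $T$, has a Chern character $\Ch(E)\in\CH^*(h(T)\ot\hh(W))$, and such classes span this group (Section \ref{weight-sec}). The cohomology of $\hh(W)$ will be identified with $H(W)^{\mu_d}$.

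\begin{thm}\label{dim-thm}
For every $(W,G)$, every $g$ and all $\ga_1,\ldots,\ga_r\in G$ there is a unique morphism of Chow motives
$$\phi_g^{\mot}:\hh(W_{\ga_1})\ot\ldots\ot\hh(W_{\ga_r})\to h(\SS)(D_g)$$
with the following property. If $E_j$ are families of graded matrix factorizations of $W_{\ga_j}$, parametrized by smooth projective varieties $T_j$, then
$$\Td(\mathcal R)^{-1}\ch\Phi_g(E_1\boxtimes\ldots\boxtimes E_r)=\phi_g^{\mot}\bigl(\Ch(E_1)\times\ldots\times\Ch(E_r)\bigr)$$
in $\CH^*(T_1\times\ldots\times T_r\times\SS)$. The map induced by $\phi_g^{\mot}$ on cohomology restricts to $\phi_g$. In particular, \eqref{dim-eq} always holds.
\end{thm}

The homogeneity lies in the fact that only one Tate twist occurs. The next result shows that $\phi_g^{\mot}$ is not determined by $\phi_g$.

\begin{thm}\label{diag-thm}
Let $W$ be homogeneous of degree $d\ge3$ in $n\ge2$ variables, defining a smooth hypersurface $Y\subset\P^{n-1}$, and let $G=\langle J\rangle$. For $g=0$ and the type $(1,1,1,J^2)$, the correlator $\int_\SS\phi_0^{\mot}$ is a nonzero rational multiple of the component of the small diagonal of $Y^3$ in $h_{\prim}(Y)^{\ot3}$.

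For $n\ge3$ this cycle is homologically trivial. For $W=x_1^4+x_2^4+x_3^4$, and for a very general ternary quartic, it is not algebraically equivalent to zero.
\end{thm}

Both theorems will be deduced from general results on Koszul kernels, to which we now turn.

\subsection{Purity of weight for functors with Koszul kernels}\label{setup-sec}

Let $k$ be any field. Let $W\in k[x_1,\ldots,x_n]$ be any nonzero polynomial that is quasihomogeneous of degree $d>0$ for weights $d_j>0$. The weights define an action of $\G_m$ on $\A^n$. We say \emph{graded} for $\G_m$-equivariant, and write $\{j\}$ for the twist by the $j$th character of $\G_m$.

Let $X$ be a smooth quasiprojective variety with the trivial action. By \emph{Koszul data} on $X$ we mean the following:
\begin{itemize}
\item graded vector bundles $A$ and $B$ on $X$, with the projection $p:\tot(A)\to X$;
\item a graded surjection $A\to\OO_X^n$, which gives an equivariant smooth map $Z:\tot(A)\to\A^n$;
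\item invariant sections $\alpha$ of $p^*B^\vee\{d\}$ and $\beta$ of $p^*B$, such that $\langle\alpha,\beta\rangle=-Z^*W$ and the set of common zeros of $\alpha$ and $\beta$ is the zero section.
\end{itemize}
This is the setting of \cite[Sec.\ 1.2]{P}, except that $X$ need not be projective and $\beta$ need not be linear. For every smooth quasiprojective $T$, the Koszul factorization $\{\alpha,\beta\}$ defines a functor
$$\Phi_T:\DMF_{\G_m}(T\times\A^n,W)\to D^b(T\times X),\qquad E\mapsto\com\,p_*(Z^*E\ot\{\alpha,\beta\}),$$
where $\com$ unfolds a graded factorization of zero into a complex (Section \ref{mf-sec}).

Let $K_i(T,W)$ denote the $i$th algebraic $K$-group of $\DMF_{\G_m}(T\times\A^n,W)$, tensored with $\Q$. Let $C\subset\A^n$ be the scheme $W=0$. In terms of Bloch's higher Chow groups with rational coefficients, set
$$\CH^w(T,W;i)=\CH_{\dim T+n-w}(T\times C,i)\big/\bigl(\CH^{w-1}(T,i)\times[C]\bigr).$$
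The Riemann--Roch map of $T\times C$ induces a Chern character
$$\Ch:K_i(T,W)\to\bigoplus_w\CH^w(T,W;i)$$
(Section \ref{Ch-sec}). We say that $x\in K_i(T,W)$ \emph{has weight $w$} if $\Ch(x)$ lies in the $w$th summand.

\begin{thm}\label{main-thm}
For all $k$, $W$, $T$ as above and all $i\ge0$, the space $K_i(T,W)$ is spanned by elements that have a weight. For any Koszul data on $X$ and any $x\in K_i(T,W)$ of weight $w$ one has
$$\Td(A)^{-1}\Td(B)\ch(\Phi_Tx)\in\CH^{w+\rk B-\rk A}(T\times X,i).$$
\end{thm}

Here $W$ may have arbitrary singularities, and the characteristic of $k$ may divide $d$ or the $d_j$.

Now let $k=\C$ and let $W$ have an isolated singularity. Write $\HH(W)$ for the Hochschild homology of the category of graded matrix factorizations of $W$. The twists $\{j\}$ define an action of $\Z/d$ on $\HH(W)$ whose space of invariants is $H(W)^{\mu_d}$ \cite[Thm.\ 2.6.1]{PV-CohFT}. Let $\Pi$ be the projector onto the invariants. If $X$ is projective, the functor $\Phi=\Phi_{\mathrm{pt}}$ induces a map $\phi:\HH(W)\to H^*(X,\C)$.

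\begin{thm}\label{motive-thm}
Let $W$ be any quasihomogeneous polynomial over $\C$ with an isolated singularity, and let $X$ be smooth and projective.

\noindent (i) For any Koszul data on $X$ there is a unique morphism of Chow motives
$$\phi^{\mot}:\hh(W)\to h(X)(\rk B-\rk A)$$
such that $\Td(A)^{-1}\Td(B)\ch(\Phi_Tx)=\phi^{\mot}(\Ch x)$ for all smooth projective $T$ and all $x\in K_0(T,W)$.

\noindent (ii) There is an isomorphism $\rho:H^*(\hh(W))\to H(W)^{\mu_d}$, depending only on $W$, such that $\Td(A)^{-1}\Td(B)\phi=\phi^{\mot}_*\circ\rho^{-1}\circ\Pi$. Consequently,
$$\Td(A)^{-1}\Td(B)\,\phi(\HH(W))\subset H^{2\rk B-2\rk A+n}(X,\C).$$

\noindent (iii) Conversely, every morphism from $\hh(W)$ to a Tate twist of $h(X)$ is a rational linear combination of compositions $b_*\circ\phi^{\mot}$, where $b:X'\to X$ is a map of smooth projective varieties and $\phi^{\mot}$ comes from Koszul data on $X'$.
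\end{thm}

The inclusion in (ii) was proved in \cite[Thm.\ 1.2.1]{P} when $\wt W$ has an isolated singularity, and was conjectured in general in \cite[Sec.\ 1.3]{P}. Part (iii) says that, up to push-forwards and linear combinations, (i) is the only constraint on these maps.

\subsection{Outline of the proof}

The argument of \cite{P} rests on the Hodge--Riemann relations for the hypersurface $\wt Y=(\wt W=0)\subset\P^{n-1}$. It therefore requires $\wt Y$ to be smooth, and it cannot detect homologically trivial cycles. We keep the passage to $\wt W$, which goes back to \cite{MPSW}, but we use no positivity and allow $\wt Y$ to be singular.

First we show that, modulo the action of the twists, $K_i(T,W)$ is generated by cones over classes on $T\times\wt Y$. On such cones $\Phi_T$ is a Fourier--Mukai functor. Its kernel is a perfect complex on $\wt Y\times X$, obtained by pushing forward a Koszul factorization of zero. The idea of blowing up the vertex of the cone to get a kernel of this shape appears, for cosection localized cycles, in \cite{CKL}.

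Next we prove that this kernel is homogeneous. For ordinary Chow groups this is a result of \cite{PV-Wc} and \cite{Chiodo} (see also \cite{KO}). To let the kernel act on the higher Chow groups of a singular scheme, we prove instead an identity in the Grothendieck group of vector bundles. It computes the Adams operations of the kernel and has no denominators (Proposition \ref{Adams-prop}). The proof uses cyclic tensor powers, as in \cite{Atiyah} and in Nori's proof of the Riemann--Roch theorem \cite{Nori}. For matrix factorizations such operations were introduced, and evaluated on Koszul factorizations, by Brown, Miller, Thompson and Walker \cite{BMTW}.

Finally, we compute $\phi^{\mot}$ for a family of linear subspaces of $C$, by a relative version of the Hilbert series calculation in \cite{MPSW}. This one formula gives the bijectivity of $\rho$, part (iii) of Theorem \ref{motive-thm}, and Theorem \ref{diag-thm}.

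We do not treat ungraded potentials or the Hochschild homology of non-isolated singularities, and we do not check the gluing axioms for $\phi_g^{\mot}$. A topological Chern character for general potentials is constructed in \cite{Shoemaker}.

Section \ref{prelim-sec} collects the background. Section \ref{weight-sec} constructs $\Ch$, $\hh(W)$ and $\rho$. The four theorems are proved in Section \ref{homog-sec}.

\medskip
\noindent{\it Conventions}. Schemes are quasiprojective over $k$, and smooth varieties are equidimensional. Chow groups and motives have rational coefficients. We write $\Td_T$ for the Todd class of the tangent bundle of $T$. A morphism and its product with the identity of $T$ are denoted by the same letter.

\section{Preliminaries}\label{prelim-sec}

\subsection{Riemann--Roch for higher Chow groups}

For a scheme $S$, let $G_i(S)$ be the $K$-groups of coherent sheaves, and let $\CH_*(S,i)$ be the higher Chow groups, graded by dimension. Chern classes of vector bundles act on $\CH_*(S,i)$ by commuting operators. They obey the Whitney formula, the splitting principle and the projection formula. The theorem of Gillet and Bloch (\cite[Thm.\ 4.1]{Gillet}, \cite[Thm.\ 9.1]{Bloch}; see also \cite{Krishna}) provides isomorphisms
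$$\tau:G_i(S)_\Q\to\CH_*(S,i)$$
with the following properties.
\begin{itemize}
\item[(R1)] $\tau$ commutes with proper push-forwards and with exterior products.
\item[(R2)] $\tau(f^*\xi)=\Td(T_f)f^*\tau(\xi)$ for a smooth morphism $f$.
\item[(R3)] $\tau(K\ot\xi)=\ch(K)\tau(\xi)$ for a perfect complex $K$.
\item[(R4)] $\tau=\Td_S\cdot\ch$ if $S$ is smooth, and $\tau(\OO_S)=[S]$ if $S$ is a hypersurface in $\A^n$.
\end{itemize}
We write $G_i^{\G_m}$ for the $K$-groups of graded coherent sheaves. They are modules over $\Z[t^{\pm1}]$, where $t$ is the twist $\{-1\}$, and they satisfy localization and homotopy invariance \cite{Thomason}. Applying these two properties to $S\times\G_m\subset S\times\A^1$ gives an exact sequence
\begin{equation}\label{forget-eq}
G_i^{\G_m}(S)\xrightarrow{\,1-t\,}G_i^{\G_m}(S)\longrightarrow G_i(S).
\end{equation}
The second arrow forgets the grading, and it is surjective for $i=0$.

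\subsection{Chow motives and Hochschild homology}

In this subsection $k=\C$. We use contravariant Chow motives, with $\CH^j(M)=\Hom(\mathbf 1,M(j))$. For $T$ smooth and projective, $\CH^*(h(T)\ot M)$ is the space of morphisms from all Tate twists of $h(T)$ to $M$. By Manin's identity principle, a morphism of motives is determined by its effect on these groups.

A smooth proper Deligne--Mumford stack $\YY$ with projective coarse space has a Chow motive computing its rational Chow groups \cite{Toen}. If $f:V\to\YY$ is a generically finite surjection from a smooth projective variety, then $f_*f^*$ is multiplication by the locally constant function $\deg f$. Thus $f^*$ embeds $h(\YY)$ as a direct summand of $h(V)$.

As the cohomology of motives we take Hodge cohomology $H^*(T)=\bigoplus H^q(T,\Omega^p)$. It is identified with $HH_*(T)$ by the Hochschild--Kostant--Rosenberg isomorphism, and with $H^*(T,\C)$ by Hodge theory. By \cite[Thm.\ 1.2]{MS}, in the form \cite[Lem.\ 2.4.2]{P}, the Fourier--Mukai functor with kernel $K\in D^b(T'\times T)$ acts on Hochschild homology by
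\begin{equation}\label{FM-eq}
y\cdot\Td_{T'}^{-1}\longmapsto\ch(K)_*(y),\qquad y\in H^*(T').
\end{equation}

\subsection{Matrix factorizations}\label{mf-sec}

A graded \emph{factorization} of a function of weight $d$ consists of graded quasicoherent sheaves $E_0,E_1$ and maps $\delta_1:E_1\to E_0$, $\delta_0:E_0\to E_1\{d\}$, both of whose compositions are multiplication by that function. It is a \emph{matrix factorization} if $E_0$ and $E_1$ are vector bundles. The Koszul factorization $\{\alpha,\beta\}$ is $\bigwedge^\bullet p^*B^\vee$, suitably twisted, with the differential $\alpha\wedge{}+\iota_\beta$.

Let $N$ be a factorization of zero on a scheme $S$ with the trivial action, and put $N_{\epsilon,j}=(N_\epsilon\{j\})^{\G_m}$. Then $\com(N)$ is the direct sum, over $0\le j<d$, of the complexes
$$\ldots\to N_{1,j}\to N_{0,j}\to N_{1,j+d}\to N_{0,j+d}\to\ldots$$
with $N_{0,j}$ in degree $0$. When $\com(N)$ is perfect we write $\chi(N)\in K_0(S)$ for its class. Twisting $N$ only permutes the $d$ summands and shifts them by even integers. Likewise, $\com(N\ot N')$ differs from $\com(N)\ot\com(N')$ only by even shifts of direct summands.

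The next lemma is standard (cf.\ \cite[Sec.\ 1]{PV-CohFT}).

\begin{lem}\label{regular-lem}
Let $\{\alpha,\beta\}$ be a Koszul factorization and $\GG$ a factorization of $-\langle\alpha,\beta\rangle$. Assume that the components of $\beta$ locally form a regular sequence on $\GG$. Then the projection $\GG\ot\{\alpha,\beta\}\to\GG|_{\beta=0}$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The projection is surjective, and $\iota_\beta$ is exact on its kernel. The other terms of the differential do not lower the exterior degree. So the lowest term of a local cycle in the kernel has the form $\iota_\beta y$. Subtracting the boundary of $y$ raises the lowest degree, and after finitely many steps we reach zero.
\end{proof}

The following argument is borrowed from \cite{DM}.

\begin{lem}\label{perfect-lem}
Let $S$ be any scheme with the trivial action, and $p:\tot(A)\to S$ a graded vector bundle. Let $P=\{\alpha,\beta\}$ be a graded Koszul factorization on $\tot(A)$ such that the common zeros of $\alpha$ and $\beta$ lie in the zero section. Then for every graded matrix factorization $E$ of $-\langle\alpha,\beta\rangle$, the complex $\com\,p_*(E\ot P)$ is perfect and $K$-flat.
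\end{lem}

\begin{proof}
We may assume that $S$ is affine and that $a_1,\ldots,a_r$ are homogeneous coordinates on the fibers of $A$. The components of $\alpha$ and $\beta$ act on $P$ by null-homotopic maps. Hence so do $a_1^m,\ldots,a_r^m$ for some $m$.

Put $N^j=(E\ot P)/(a_1^m,\ldots,a_j^m)$. Up to a twist we have exact sequences
$$0\to N^{j-1}\xrightarrow{\,a_j^m\,}N^{j-1}\to N^j\to0,$$
which split termwise over $\OO_S$ and in which the first arrow is null-homotopic. Thus $p_*N^{j-1}$ is a direct summand of $p_*N^j$ in the homotopy category. It follows that $\com\,p_*N^0$ is a homotopy summand of $\com\,p_*N^r$, which is a bounded complex of vector bundles.
\end{proof}

\subsection{The functor $\Phi_T$ on the singularity category}\label{sing-sec}

For smooth $T$ the functor $E\mapsto\coker(\delta_1)$ is an equivalence
\begin{equation}\label{Orlov-eq}
\DMF_{\G_m}(T\times\A^n,W)\simeq D^b_{\G_m}(T\times C)/\Per_{\G_m}(T\times C)
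\end{equation}
(see \cite{Orlov}, \cite[Thm.\ 3.14]{PV-stack}, \cite{EP}). In the absolute derived category of coherent factorizations, the inverse functor regards a sheaf on $T\times C$ as a factorization with zero odd part.

The category $\Per_{\G_m}(T\times C)$ is generated by the pull-backs $\Per(T)\{j\}$, $j\in\Z$. These form a semiorthogonal decomposition, because $k[C]$ is nonnegatively graded with $k[C]_0=k$. Hence its $i$th $K$-group is $K_i(T)[t^{\pm1}]$.

Given Koszul data on $X$, the formula
$$\FF\longmapsto\com\,p_*(Z^*\FF\ot\{\alpha,\beta\})$$
makes sense for any graded quasicoherent sheaf $\FF$ on $T\times C$. It is exact in $\FF$, since $Z$ is flat and $p$ is affine, and we extend it to bounded complexes by totalization. If $\FF$ is coherent, the cohomology of $Z^*\FF\ot\{\alpha,\beta\}$ is coherent and supported on the zero section, so the result lies in $D^b(T\times X)$.

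For a matrix factorization $E$, the surjection $E\to\coker(\delta_1)$ has a contractible kernel. Therefore our formula kills the generators of $\Per_{\G_m}(T\times C)$, which are cokernels of contractible factorizations, and it describes $\Phi_T$ under \eqref{Orlov-eq}. Since even shifts act trivially on $K$-theory,
\begin{equation}\label{twist-eq}
\Phi_T\circ t=\Phi_T\quad\text{on }K_i(T,W).
\end{equation}
For the same reason $\phi=\phi\circ\Pi$ \cite[Lem.\ 2.6.3]{P}.

\section{Weights on the $K$-theory of matrix factorizations}\label{weight-sec}

\subsection{The Chern character: general case}\label{Ch-sec}

Consider the localization sequence of \eqref{Orlov-eq}. The composition
$$K_i(T)[t^{\pm1}]\to G_i^{\G_m}(T\times C)\to G_i^{\G_m}(T\times\A^n)=K_i(T)[t^{\pm1}]$$
is multiplication by $1-t^d$, which is injective. So for all $i\ge0$ we get short exact sequences
$$0\to K_i(T)_\Q[t^{\pm1}]\to G_i^{\G_m}(T\times C)_\Q\to K_i(T,W)\to0.$$
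To define $\Ch(x)$, lift $x$ to the middle term, forget the grading, and apply $\Td_T^{-1}\cdot\tau$. By (R1) and (R4), an element $yt^j$ of the left term goes to $\ch(y)\times[C]$. Hence $\Ch(x)\in\CH^*(T,W;i)$ is well defined.

Let $\varphi:\A^n\to\A^n$ be the map $(y_j)\mapsto(y_j^{d_j})$, and let $\wt C=\varphi^{-1}(C)$. This is the cone over the subscheme $\wt Y\subset\P^{n-1}$ defined by \eqref{Wtilde-eq}. Put $L=\OO_{\wt Y}(-1)$ and let $\G_m$ scale its fibers. We have the projection $q:\tot(L)\to\wt Y$ and a proper equivariant map
$$s:\tot(L)\to\wt C\xrightarrow{\ \varphi\ }C$$
such that $s^{-1}(0)$ is the zero section. Forming cones gives a map
$$F_T=Rs_*q^*:G_i(T\times\wt Y)_\Q\to K_i(T,W).$$
By (R1) and (R2),
\begin{equation}\label{cone-eq}
\Ch(F_T\xi)=s_*q^*u(\xi),\qquad\text{where } u(\xi)=\Td_T^{-1}\Td(L)\,\tau(\xi).
\end{equation}
Note that $u:G_i(T\times\wt Y)_\Q\to\CH_*(T\times\wt Y,i)$ is bijective.

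We will also use that the class of the vertex in $\CH_0(C)$ vanishes if $n\ge2$. Indeed, it is a rational multiple of the push-forward of the origin of a fiber of $L$. If $n=1$, this class is proportional to $[C]$.

\begin{prop}\label{Ch-prop}
(i) The kernel of $\Ch$ is $(1-t)K_i(T,W)$.

\noindent (ii) The image of $\Ch$ is $s_*q^*\CH_*(T\times\wt Y,i)$. In particular, it is a graded subspace of $\CH^*(T,W;i)$.

\noindent (iii) For $i=0$ the map $\Ch$ is surjective.
\end{prop}

\begin{proof}
(i) Clearly $\Ch\circ t=\Ch$. If $\Ch(x)=0$, then after subtracting an element of $K_i(T)_\Q$, a lift of $x$ maps to zero in $G_i(T\times C)_\Q$. Now apply \eqref{forget-eq}.

(ii) One inclusion is \eqref{cone-eq}. For the other, take $x\in G_i^{\G_m}(T\times C)_\Q$. Since $\varphi_*\varphi^*x$ is a sum of $d_1\cdots d_n$ twists of $x$, we may assume that $x=\varphi_*\wt x$. Let $\xi$ be the restriction of $\wt x$ to
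$$G_i^{\G_m}\bigl(T\times(\wt C\setminus0)\bigr)_\Q=G_i(T\times\wt Y)_\Q.$$
The map $\tot(L)\to\wt C$ is an isomorphism away from the vertex. By localization, $x-Rs_*q^*\xi$ therefore comes from $T\times\{0\}$. The image of such a class under $\Td_T^{-1}\cdot\tau$ lies in $\CH^*(T,i)\times[0]$, which is zero in $\CH^*(T,W;i)$. Hence $\Ch(x)=s_*q^*u(\xi)$.

(iii) This follows from the surjectivity in \eqref{forget-eq}.
\end{proof}

\subsection{The Chern character: isolated singularities}\label{isol-sec}

For the rest of this section $k=\C$, $W$ has an isolated singularity, and $T$ is projective. If $n=1$, then $\YY$ is empty and $\hh(W)$, $\CH^*(T,W;0)$ and $H(W)^{\mu_d}$ all vanish. So assume $n\ge2$.

Let $C^\circ=C\setminus0$. Let $\iota$ be the embedding of $\YY=[C^\circ/\G_m]$ into the weighted projective stack $\PP$, and let $h=c_1(\OO(1))$. The classes $1,h,\ldots,h^{n-2}$ split off a sum of Tate motives from $h(\YY)$, and $h_{\prim}(\YY)$ is by definition its orthogonal complement. Since $\CH^*(T\times\PP)=\CH^*(T)[h]/(h^n)$, we have
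$$\CH^*(T\times\YY)=\CH^*(T)[h]/(h^{n-1})\oplus\ker(\iota_*),$$
and $\ker(\iota_*)=\CH^*(h(T)\ot h_{\prim}(\YY))$. We call the elements of this summand \emph{primitive}. They are killed by $h$, because $\iota^*\iota_*$ is multiplication by $d\cdot h$.

The classes supported at the vertex vanish, so
$$\CH_*(T\times C)=\CH_*(T\times C^\circ)=\CH^*(T\times\YY)/(h)$$
(cf.\ \cite{Kurano}). Dividing by $\CH^*(T)\times[C]$, we obtain
\begin{equation}\label{prim-eq}
\CH^w(T,W;0)=\CH^{w-1}\bigl(h(T)\ot h_{\prim}(\YY)\bigr)=\CH^w\bigl(h(T)\ot\hh(W)\bigr).
\end{equation}
Thus $\Ch$ identifies $K_0(T,W)/(1-t)$ with $\CH^*(h(T)\ot\hh(W))$.

This identification respects the composition of kernels. For $K\in K_0(T'\times T)_\Q$ and $E\in K_0(T,W)$, properties (R1)--(R3) give
\begin{equation}\label{comp-eq}
\Ch(E\circ K)=\Ch(E)\circ\bigl(\ch(K)\Td_T\bigr).
\end{equation}
Every correspondence from $T'$ to $T$ has the form $\ch(K)\Td_T$.

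By the theorem of Griffiths and Steenbrink \cite{Steenbrink},
\begin{equation}\label{St-eq}
H^*(\hh(W))=H^n(\hh(W)),\qquad\dim H^n(\hh(W))=\dim H(W)^{\mu_d}.
\end{equation}
Indeed, both spaces are isomorphic to the monodromy invariant part of the reduced cohomology of the Milnor fiber.

Fix a resolution $v:V\to\wt Y_{\mathrm{red}}$, and let $f:V\to\YY$ be its composition with the map induced by $\varphi$. Then $f^*$ makes $\hh(W)$ a direct summand of $h(V)(-1)$.

\subsection{Comparison with Hochschild homology}

A graded matrix factorization $E$ of $W$ on $T\times\A^n$ defines a dg-functor
$$\Psi_E:D^b(T)\to\DMF_{\G_m}(\A^n,W),\qquad N\mapsto\pr_*(N\ot E).$$
Define $r_E:H^*(T)\to H(W)^{\mu_d}$ by $r_E(y)=\Pi\Psi_{E*}(y\Td_T^{-1})$.

\begin{lem}\label{rho-lem}
There is a unique linear map $\rho:H^*(\hh(W))\to H(W)^{\mu_d}$ such that $r_E=\rho\circ\Ch(E)_*$ for all $T$ and $E$.
\end{lem}

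\begin{proof}
The map $r_E$ is additive in $E$ and does not change when $E$ is twisted. So it depends only on $\epsilon=\Ch(E)$, and we get maps $r_\epsilon$ for all $\epsilon\in\CH^*(h(T)\ot\hh(W))$. By \eqref{FM-eq} and \eqref{comp-eq}, we have $r_{\epsilon\circ\kappa}=r_\epsilon\circ\kappa_*$ for every correspondence $\kappa$ from $T'$ to $T$.

Choose $\epsilon_0:h(V)(-1)\to\hh(W)$ with $\epsilon_0\circ f^*=\mathrm{id}$, and set $\rho=r_{\epsilon_0}\circ f^*$. Writing $\epsilon=\epsilon_0\circ(f^*\circ\epsilon)$, we find $r_\epsilon=\rho\circ\epsilon_*$. Uniqueness holds because $\epsilon_{0*}$ is surjective.
\end{proof}

By uniqueness, $\rho$ commutes with the diagonal symmetries of $W$. Its bijectivity will be proved in Section \ref{motive-proof-sec}.

\begin{lem}\label{TS-lem}
Let $W_1$ and $W_2$ be isolated singularities of the same degree $d$. There is a morphism
$$\mu:\hh(W_1)\ot\hh(W_2)\to\hh(W_1\oplus W_2)$$
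such that $\Ch(E\boxtimes E')=\mu(\Ch(E)\times\Ch(E'))$ for all families $E$, $E'$. The maps $\rho$ intertwine $\mu_*$ with the K\"unneth map on Hochschild homology.
\end{lem}

\begin{proof}
Let $\FF$ and $\FF'$ be the cokernels of $E$ and $E'$. The kernel of $E\boxtimes E'\to\FF\boxtimes\FF'$ is an extension of two contractible coherent factorizations. So $E\boxtimes E'$ corresponds to $\FF\boxtimes\FF'$ under \eqref{Orlov-eq}, and by (R1) weights add under $\boxtimes$.

The product $\boxtimes$ commutes with twists and with composition of kernels in each variable. By \eqref{prim-eq} and \eqref{comp-eq} it induces graded bilinear maps
\begin{multline*}
\CH^*(h(T_1)\ot\hh(W_1))\times\CH^*(h(T_2)\ot\hh(W_2))\\
\to\CH^*(h(T_1\times T_2)\ot\hh(W_1\oplus W_2)),
\end{multline*}
natural with respect to correspondences in $T_1$ and in $T_2$. By Yoneda's lemma they come from a morphism $\mu$. The last assertion follows from Lemma \ref{rho-lem} and the isomorphism $\Psi_{E\boxtimes E'}(N\boxtimes N')\simeq\Psi_E(N)\boxtimes\Psi_{E'}(N')$.
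\end{proof}

\section{Homogeneity}\label{homog-sec}

\subsection{Adams operations and Koszul matrix factorizations}

Let $k$ be arbitrary again. Fix a prime $\ell$ invertible in $k$, and assume for the moment that $k$ contains $\sqrt\ell$ and the $\ell$th roots of unity. We identify the latter with the complex ones.

If the generator $\sigma$ of $\Z/\ell$ acts on a perfect complex $N$ on $S$, with eigencomplexes $N_\zeta$, set
$$\tr(N)=\sum_\zeta\zeta\,[N_\zeta]\in K_0(S)\ot\Z[e^{2\pi i/\ell}].$$
This is additive and multiplicative. For a factorization $N$ of zero, $\tr(N)$ means $\tr(\com N)$.

Let $K$ be a perfect $K$-flat complex, and let $\sigma$ permute the factors of $K^{\ot\ell}$ cyclically, with the usual signs. Then
\begin{equation}\label{Atiyah-eq}
\tr(K^{\ot\ell})=\psi^\ell[K],
\end{equation}
where $\psi^\ell$ is the Adams operation. To see this, note that tensor powers preserve quasi-isomorphisms of $K$-flat complexes, so we may take $K$ to be a bounded complex of vector bundles. Summands of $K^{\ot\ell}$ that are permuted freely contribute zero. The summand $(K^j)^{\ot\ell}$ occurs with the sign $(-1)^{j\ell+j(\ell-1)}=(-1)^j$. For a single vector bundle, \eqref{Atiyah-eq} follows from the splitting principle.

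For a vector bundle $B$ set
$$\theta(B)=\prod_{\zeta^\ell=1,\ \zeta\ne1}\ \sum_j(-\zeta)^j\bigl[{\textstyle\bigwedge^j}B^\vee\bigr].$$
For a matrix factorization $E$, let $E^{[\ell]}$ be $E^{\ot\ell}$ with the differential divided by $\sqrt\ell$. It is a factorization of the same function as $E$, and so are its eigensummands $E^{[\ell]}_\zeta$. The formal sum $\sum_\zeta\zeta\,E^{[\ell]}_\zeta$ is a version of the cyclic Adams operation of \cite{BMTW}.

\begin{prop}\label{Adams-prop}
Let $S$, $A$, $P=\{\alpha,\beta\}$ and $E$ be as in Lemma \ref{perfect-lem}, where $\beta$ is a section of $p^*B$ for a graded bundle $B$ on $S$. Then
$$\theta(A)\cdot\psi^\ell\chi\bigl(p_*(E\ot P)\bigr)=\theta(B)\cdot\sum_\zeta\zeta\,\chi\bigl(p_*(E^{[\ell]}_\zeta\ot P)\bigr).$$
\end{prop}

\begin{proof}
Put $N=E\ot P$. We compute $\tr(p_*(N^{\ot\ell}))$ in two ways. Let $R=k^\ell$ be the regular representation of $\Z/\ell$, with its standard bilinear form. Write $R=ke\oplus R_0$, where $e=(1,\ldots,1)/\sqrt\ell$ and $R_0=e^\perp$. Each nontrivial character occurs in $R_0$ exactly once.

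First, $N^{\ot\ell}$ is the restriction of $N^{\boxtimes\ell}$ to the diagonal of the $\ell$th fiber power $\tot(A\ot R)$. The diagonal has a $\G_m\times\Z/\ell$-equivariant Koszul resolution whose terms are the pull-backs of $\bigwedge^j(A^\vee\ot R_0^\vee)$. Tensor it with $N^{\boxtimes\ell}$ and push forward to $S$. We get a finite resolution of $p_*(N^{\ot\ell})$ with the terms $\bigwedge^j(A^\vee\ot R_0^\vee)\ot(p_*N)^{\ot\ell}$. By Lemma \ref{perfect-lem} and \eqref{Atiyah-eq},
$$\tr\bigl(p_*(N^{\ot\ell})\bigr)=\theta(A)\cdot\psi^\ell\chi(p_*N).$$

Second, rescaling the differential of a complex does not change its isomorphism class. So we may replace $N^{\ot\ell}$ by $N^{[\ell]}=E^{[\ell]}\ot P^{[\ell]}$. Now $P^{[\ell]}$ is the Koszul factorization $\{\alpha\ot e,\beta\ot e\}$ for the bundle $p^*B\ot R$, with $\sigma$ acting through $R$. Since $e$ is an invariant unit vector, this is the tensor product of $P$, with the trivial action of $\sigma$, and of $\bigwedge^\bullet(p^*B^\vee\ot R_0^\vee)$, with the zero differential. Therefore
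$$\tr\bigl(p_*(N^{\ot\ell})\bigr)=\theta(B)\cdot\tr\bigl(p_*(E^{[\ell]}\ot P)\bigr).\qedhere$$
\end{proof}

\begin{cor}\label{homog-cor}
Let $k$ be any field, and let $S$, $A$, $B$, $P$ be as above, with $\langle\alpha,\beta\rangle=0$. Then for every scheme $S'$ over $S$ and every $i$, the operator
$$\Gamma=\Td(A)^{-1}\Td(B)\ch\chi(p_*P)$$
on $\CH_*(S',i)$ lowers the dimension by exactly $\rk B-\rk A$.
\end{cor}

\begin{proof}
A finite extension of $k$ is injective on higher Chow groups with rational coefficients. So we may apply Proposition \ref{Adams-prop}, with $E=\OO$. For $\chi=\chi(p_*P)$ it gives $\theta(A)\psi^\ell\chi=\theta(B)\chi$.

Let $\Psi$ be the automorphism of the graded ring of Chern class operators that multiplies degree $j$ by $\ell^j$. Then $\ch\psi^\ell\chi=\Psi\ch\chi$. For a line bundle with first Chern class $x$, the Chern character of $\theta$ is $(1-e^{-\ell x})/(1-e^{-x})$. Hence
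$$\ch\theta(B)=\ell^{\rk B}\,\Td(B)\cdot\Psi(\Td(B))^{-1},$$
and similarly for $A$. Our identity now reads $\Psi(\Gamma)=\ell^{\rk B-\rk A}\,\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{main-thm}}

The first assertion follows from Proposition \ref{Ch-prop}(ii). For the second we compute $\Phi_T\circ F_T$. Choose quasihomogeneous polynomials $w_j$ such that
\begin{equation}\label{diff-eq}
W(x)-W(x')=\sum_{j=1}^n w_j(x,x')(x_j-x'_j).
\end{equation}
On $S=\wt Y\times X$ consider the graded bundles $A'=L\oplus A$ and $B'=B\oplus\OO^n$, with the projection $p':\tot(A')\to S$. Both $Z$ and $s$ give maps $\tot(A')\to\A^n$. Put
$$P'=\{\alpha,\beta\}\ot\{w(Z,s),\,Z-s\},\qquad w=(w_1,\ldots,w_n).$$
This is a Koszul factorization, for the bundle $B'$, of the function $-W(Z)+W(Z)-W(s)=0$.

At a common zero of the sections defining $P'$ we have $\alpha=\beta=0$, so the $A$-component vanishes. Then $s=Z=0$, so the $L$-component vanishes too. By Lemma \ref{perfect-lem} and Corollary \ref{homog-cor}, the complex $K=\com\,p'_*P'$ is perfect and $K$-flat, and the operator
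$$\Gamma=\Td(L)^{-1}\Td(A)^{-1}\Td(B)\ch(K)$$
is homogeneous of degree $\rk B-\rk A+n-1$.

Let $\pr_1$ and $\pr_2$ be the projections of $T\times\wt Y\times X$ to $T\times\wt Y$ and to $T\times X$. We claim that
\begin{equation}\label{kernel-eq}
\Phi_T(F_T\xi)=R\pr_{2*}(K\ot\pr_1^*\xi),\qquad\xi\in G_i(T\times\wt Y)_\Q.
\end{equation}
The zero scheme of $Z-s$ is $U=\tot(L)\times_{\A^n}\tot(A)$. Since $A\to\OO^n$ is surjective, the components of $Z-s$ are, locally on $S$, part of a system of coordinates on the fibers of $p'$. So they form a regular sequence on the pull-back of any coherent sheaf $\GG$ from $T\times\wt Y$. Lemma \ref{regular-lem} gives a quasi-isomorphism, natural in $\GG$,
$$K\ot\pr_1^*\GG\longrightarrow\com\,p'_*\bigl((\GG\ot\{\alpha,\beta\})|_{T\times U}\bigr).$$
Compute both $R\pr_{2*}$ and $Rs_*$ by the \v Cech complex of a fixed finite affine cover of $\wt Y$. Then $R\pr_{2*}$ of the right-hand side is the complex $\Phi_T(Rs_*q^*\GG)$ of Section \ref{sing-sec}. Thus the two sides of \eqref{kernel-eq} are induced by naturally quasi-isomorphic exact functors, which proves the claim.

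Apply $\tau$ to \eqref{kernel-eq}. By (R1)--(R4),
$$\Td_T\Td_X\ch(\Phi_TF_T\xi)=\pr_{2*}\bigl(\ch(K)\Td_X\pr_1^*\tau(\xi)\bigr).$$
By the projection formula this is the same as
\begin{equation}\label{main-eq}
\Td(A)^{-1}\Td(B)\ch(\Phi_TF_T\xi)=\pr_{2*}\bigl(\Gamma\cdot\pr_1^*u(\xi)\bigr).
\end{equation}

Now let $x$ have weight $w$. By Proposition \ref{Ch-prop}(ii) we can choose $\xi$ so that $u(\xi)$ is homogeneous of dimension $\dim T+n-w-1$ and $s_*q^*u(\xi)=\Ch(x)$. By \eqref{cone-eq} and Proposition \ref{Ch-prop}(i), the difference $x-F_T\xi$ is divisible by $1-t$. So $\Phi_Tx=\Phi_TF_T\xi$ by \eqref{twist-eq}. The right-hand side of \eqref{main-eq} is homogeneous of dimension
$$(\dim T+n-w-1)+\dim X-(\rk B-\rk A+n-1).$$
Its codimension in $T\times X$ is therefore $w+\rk B-\rk A$. \qed

\subsection{Calculations with families of linear subspaces}

From now on $k=\C$, $W$ has an isolated singularity, and $X$ and $T$ are smooth and projective.

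Let $M$ be a nonzero vector bundle on $X$, with $\G_m$ scaling the fibers. Let $s_M:\tot(M)\to C$ be an equivariant map such that $s_M^{-1}(0)$ is the zero section. It induces a map $\ov s_M:\P(M)\to\YY$ on the bundle of lines $\pi_M:\P(M)\to X$.

Take $A=M\oplus\OO^n$ and $B=\OO^n$, and let $Z$ be the second projection. With $w$ as in \eqref{diff-eq}, set
$$\beta=Z-s_M,\qquad\alpha=-w(Z,s_M).$$
Since $w_j(x,x)=\partial_jW(x)$, these are Koszul data. By Lemma \ref{regular-lem} the associated functor is
\begin{equation}\label{linear-eq}
\Phi_T(E)=\com\,p_*(s_M^*E),
\end{equation}
where now $p:\tot(M)\to X$. The Todd factor is $\Td(M)^{-1}$.

\begin{prop}\label{cylinder-prop}
Regard $\Ch(x)$, for $x\in K_0(T,W)$, as a primitive class on $T\times\YY$. Then
$$\Td(M)^{-1}\ch(\Phi_Tx)=-d\cdot\pi_{M*}\ov s_M^{\,*}\Ch(x).$$
\end{prop}

\begin{proof}
We work with formal rational combinations of matrix factorizations, extending all constructions linearly.

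For a matrix factorization $E$, the class $[E_0]-[E_1]\in K_0(T)[t^{\pm1}]$ vanishes at $t=1$, as one sees by restricting to a point where $W\ne0$. For the average of $E,tE,\ldots,t^{d-1}E$ this class is thus divisible by $1-t^d$. Now $1-t^d$ is the corresponding class of the contractible factorization with $\delta_1=W:\OO\{-d\}\to\OO$. Neither side of our formula is changed by twists or by adding contractible factorizations. So we may assume that $x$ is represented by a combination $E$ with $[E_0]=[E_1]$.

Let $\FF=\coker(\delta_1)$. It is maximal Cohen--Macaulay, hence locally free on $T\times C^\circ$, and it descends to a bundle $\ov\FF$ on $T\times\YY$. Put $\eta=\ch(\ov\FF)$. Since $\iota_*[\ov\FF]=0$, the equivariant Riemann--Roch theorem \cite{EG} gives $\iota_*\eta=0$. So $\eta$ is primitive and $h\eta=0$. The tangent bundle of $C^\circ$ is stably trivial, so $\Ch(x)=\eta$ under \eqref{prim-eq}.

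Let $H_0$ and $H_1$ be the cohomology sheaves of $s_M^*E$. Let $N$ and $N'$ be the cokernel and the kernel of $s_M^*\delta_1$. From $[E_0]=[E_1]$ we get $[N']=[N]$. The exact sequence
$$0\to H_0\to N\to N'\{d\}\to H_1\{d\}\to0$$
then gives $[H_0]-[H_1\{d\}]=[N]-[N\{d\}]$. Apply $p_*$ and add up the graded pieces of degree at most $m$, for $m\gg0$. The sheaves $H_0$ and $H_1$ have finitely many nonzero pieces, so
$$[\Phi_Tx]=-\sum_{j=m+1}^{m+d}[(p_*N)_j]=-\sum_{j=m+1}^{m+d}\bigl[R\pi_{M*}\bigl(\ov s_M^{\,*}\ov\FF\ot\OO(j)\bigr)\bigr].$$
Finally apply Riemann--Roch to $\pi_M$, whose relative Todd class is $\Td(M\ot\OO(1))$. Since $c_1(\OO(1))=\ov s_M^{\,*}h$ kills $\ov s_M^{\,*}\eta$, each of the $d$ summands has Chern character $\Td(M)\,\pi_{M*}\ov s_M^{\,*}\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{motive-thm}}\label{motive-proof-sec}

For $n=1$ all the maps in question vanish, so let $n\ge2$.

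(i) Let $\eta=\Ch(x)$, a primitive class on $T\times\YY$. The class $v_*f^*(\eta/\deg f)$ on $T\times\wt Y$ pushes forward to $\eta$, so $s_*q^*$ takes it to $\Ch(x)$. Using Proposition \ref{Ch-prop}(i), \eqref{twist-eq} and \eqref{main-eq} as before, we find
$$\Td(A)^{-1}\Td(B)\ch(\Phi_Tx)=(v^*\Gamma)_*\,f^*(\eta/\deg f).$$
Here $v^*\Gamma$ is a cycle of codimension $\rk B-\rk A+n-1$ on $V\times X$, and $\dim V=n-2$. So the right-hand side is induced by a morphism $\hh(W)\to h(X)(\rk B-\rk A)$ that does not depend on $T$. Uniqueness follows from Proposition \ref{Ch-prop}(iii) and Manin's identity principle.

(ii) For a matrix factorization $E$ on $T\times\A^n$, the composition $\Phi\circ\Psi_E$ is the Fourier--Mukai functor with kernel $\Phi_T(E)$. By \eqref{FM-eq} and the equality $\phi=\phi\circ\Pi$, we get $\phi\circ r_E=\ch(\Phi_TE)_*$. Combining this with (i) and Lemma \ref{rho-lem}, we obtain
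$$\Td(A)^{-1}\Td(B)\,\phi\circ\rho\circ\Ch(E)_*=\phi^{\mot}_*\circ\Ch(E)_*.$$
The images of the maps $\Ch(E)_*$ span $H^*(\hh(W))$. Hence
\begin{equation}\label{real-eq}
\Td(A)^{-1}\Td(B)\,\phi\circ\rho=\phi^{\mot}_*.
\end{equation}

Apply this to $X=V$ and $M=v^*L$, with $s_M$ induced by $s$. By Proposition \ref{cylinder-prop} we have $\phi^{\mot}=-d\cdot f^*$, which is injective on cohomology. So $\rho$ is injective, and by \eqref{St-eq} it is bijective. Now (ii) follows from \eqref{real-eq}, since $H^*(\hh(W))$ is concentrated in degree $n$.

(iii) Since $f^*$ is split injective, any such morphism is the composition of $f^*$ with a cycle on $V\times X$. Resolving the components of this cycle, we reduce to a morphism $b_*a^*f^*$, where $(a,b):X'\to V\times X$ is a map from a smooth projective variety. By Proposition \ref{cylinder-prop}, the bundle $M=a^*v^*L$ gives Koszul data on $X'$ with $\phi^{\mot}=-d\cdot a^*f^*$. \qed

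\subsection{Proof of Theorem \ref{dim-thm}}

We need the following facts about the construction of \cite[Secs.\ 4, 5.1]{PV-CohFT}; see the summary in \cite[Sec.\ 4.3]{P}. Put $\mathbf W=W_{\ga_1}\oplus\ldots\oplus W_{\ga_r}$, which has an isolated singularity.
\begin{itemize}
\item The functor $\Phi_g$ is given by Koszul data for $\mathbf W$ on $\SS$. The section $\beta$ is linear, and $[A\xrightarrow{\beta}B]$ represents $\mathcal R$. On $\ker\beta$ the map $Z$ evaluates sections at the marked points.
\item The map $\phi_g$ is the restriction of $\Td(A)^{-1}\Td(B)\phi$ along the K\"unneth embedding of $\bigotimes_jH(W_{\ga_j})^G$ into $H(\mathbf W)^{\mu_d}$.
\item One passes from $HH_*(\SS)$ to $H^*(\SS,\C)$ by pulling back along a finite flat cover $\nu:X\to\SS$ by a smooth projective variety, and then applying $(\deg\nu)^{-1}\nu_*$.
\end{itemize}
In particular, $\rk B-\rk A=D_g$ and $\Td(A)^{-1}\Td(B)=\Td(\mathcal R)^{-1}$. By flat base change, $\nu^*\circ\Phi_g$ is the functor associated with the pulled back data on $X$.

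If $n_j=0$, then $E_j$ is a factorization of zero on $T_j$, and $\Ch(E_j)$ means $\ch\chi(E_j)$. Such a factor splits off from both sides of the required identity. If all the $n_j$ vanish, the theorem thus reduces to Corollary \ref{homog-cor} on $X$.

Otherwise, let $\phi^{\mot}:\hh(\mathbf W)\to h(X)(D_g)$ be given by Theorem \ref{motive-thm}(i). Let $\mu:\bigotimes_j\hh(W_{\ga_j})\to\hh(\mathbf W)$ be obtained by iterating Lemma \ref{TS-lem}. Then
$$\phi_g^{\mot}=(\deg\nu)^{-1}\nu_*\circ\phi^{\mot}\circ\mu$$
satisfies the required identity. It is unique because the classes $\Ch(E_j)$ span $\CH^*(h(T_j)\ot\hh(W_{\ga_j}))$, and for a suitable $T_j$ this group contains a split surjection onto $\hh(W_{\ga_j})$. The assertion about cohomology follows from Theorem \ref{motive-thm}(ii) and Lemma \ref{TS-lem}. \qed

\subsection{Proof of Theorem \ref{diag-thm}}

We first describe the functor $\Phi_0$. All the $\LL_j$ are equal to a single $d$th root $\LL$ of $\omega^{\log}$. On a smooth rational curve with $m$ special points of types $J^{a_1},\ldots,J^{a_m}$, where $0\le a_j<d$, the push-forward of $\LL$ to the coarse curve has degree $(m-2-\sum a_j)/d$ \cite[Prop.\ 3.3.1]{PV-CohFT}.

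So on a smooth curve of type $(1,1,1,J^2)$ the degree is $0$. On a nodal curve the node has nontrivial type. The degree is $0$ on the component that carries two of the points $p_1,p_2,p_3$, and $-1$ on the other component. In all cases $h^0=1$, $h^1=0$, and a nonzero section does not vanish at all three points $p_1,p_2,p_3$.

Thus $N=\pi_*\LL$ is a line subbundle of $\OO_\SS^3$. The values $z_1,z_2,z_3$ of a section satisfy $z_1^d+z_2^d+z_3^d=0$, since the $z_j^d$ are the residues of its $d$th power. We get a map $z:\SS\to F$ to the Fermat curve $F\subset\P^2$, with $N=z^*\OO(-1)$. On a smooth curve, that $d$th power is a form with simple poles at $p_1,p_2,p_3$ and a zero at $p_4$. The ratios of its residues vary with the cross-ratio, so $z$ has positive degree.

Since $h^1=0$, the map $\beta$ is surjective, with kernel $M=N^{\oplus n}$. By Lemma \ref{regular-lem}, $\Phi_0$ has the form \eqref{linear-eq}, with
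$$s_M(z\ot x)=(z_1x,z_2x,z_3x)\in\A^{3n}.$$
Let $\mathbf Y\subset\P^{3n-1}$ be the hypersurface defined by $\mathbf W=W\oplus W\oplus W$, and embed $\P^2\times\P^{n-1}$ into $\P^{3n-1}$ by the Segre map. Take primitive classes $\eta_j$ on $T_j\times Y$, and let $\eta=\mu(\eta_1\times\eta_2\times\eta_3)$. This is a primitive class on $T\times\mathbf Y$, where $T=T_1\times T_2\times T_3$. Below, integrals denote push-forwards to $\CH^*(T)$. Proposition \ref{cylinder-prop}, applied on a cover of $\SS$, gives
\begin{equation}\label{four-eq}
\int_\SS\phi_0^{\mot}(\eta_1\times\eta_2\times\eta_3)=-d\cdot\deg(z)\int_{F\times\P^{n-1}}\eta.
\end{equation}

The restriction of $\mathbf W$ to the Segre variety is $(z_1^d+z_2^d+z_3^d)W(x)$. So the cycle $[F\times\P^{n-1}]+[\P^2\times Y]$ on $\mathbf Y$ is the restriction of a cycle on $\P^{3n-1}$. Since $\eta$ is primitive,
$$\int_{F\times\P^{n-1}}\eta=-\int_{\P^2\times Y}\eta.$$

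Now $\P^2\times Y=\P(M')$ for the bundle $M'=\OO(-1)^{\oplus3}$ on $Y$. On exterior products, the class of \eqref{linear-eq} for $M'$ is the product of the three corresponding classes for $\OO(-1)$. Applying Proposition \ref{cylinder-prop} to both sides of this equality, we get
$$-d\cdot\pi_{M'*}\ov s_{M'}^{\,*}\eta=(-d)^3\,\eta_1\eta_2\eta_3$$
on $T\times Y$. Substituting into \eqref{four-eq} yields
$$\int_\SS\phi_0^{\mot}(\eta_1\times\eta_2\times\eta_3)=d^3\deg(z)\int_Y\eta_1\eta_2\eta_3.$$
Taking $T_j=Y$ and letting each $\eta_j$ be the primitive projector proves the first assertion. For $n\ge3$ the cycle is homologically trivial, since a product of three classes in $H^{n-2}(Y)$ vanishes.

Finally, let $Y$ be a plane curve. The primitive projector is $\Delta-o\times Y-Y\times o$ with $o=h/d$. Modulo algebraic equivalence we may replace $o$ by a point, and our cycle becomes the modified diagonal of Gross and Schoen \cite{GS}. Its image in the Jacobian under the sum map is $[3]_*Y-3[2]_*Y+3Y$.

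Following \cite{CvG}, write $Y=\sum_{j\ge0}Y_{(j)}$ with $[m]_*Y_{(j)}=m^{j+2}Y_{(j)}$. The coefficient $3^{j+2}-3\cdot2^{j+2}+3$ is nonzero for $j\ge1$. So if the modified diagonal is algebraically trivial, then so are all $Y_{(j)}$ with $j\ge1$, and hence so is the Ceresa cycle $Y-[-1]_*Y$. But the Ceresa cycle has infinite order modulo algebraic equivalence for the Fermat quartic \cite{Bloch-L} and for a very general curve of genus $3$ \cite{Ceresa}. \qed

\end{document}
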